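\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bL}{\mathbb L}
\newcommand{\bP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cV}{\mathcal V}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{The Chow ring of a reductive symmetric space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\footnotesize
\begin{quote}
ABSTRACT. We determine the integral Chow ring of every complex reductive symmetric space $G/K$ from the root datum and the combinatorics of the Borel orbits. The method is to glue equivariant cobordism rings of the flag variety along Cayley transforms. For $SO(p+q)/(SO(p)\times SO(q))$ we also give an explicit presentation.
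\end{quote}
}

\section{Introduction}

Our aim is to prove the following formula.

\begin{theorem}
Let $G/K$ be any reductive symmetric space, and let $R$ be the graded $S$-algebra of Definition 1 below. Then $R\cong MU^{2*}_K(G/B)$, and there is an isomorphism of graded rings
$$CH^*(G/K)\cong R\otimes_S\Z .$$
A presentation of the additive group, and the multiplication table, can be computed in finitely many steps from the root datum and the orbit graph.
\end{theorem}

Here $G$ is a connected reductive group over $\C$ with an involution $\theta$, and $K$ is any closed subgroup with
$$(G^\theta)^0\subseteq K\subseteq\{g\mid g^{-1}\theta(g)\text{ is central}\}.$$
Fix a maximal torus and a Borel subgroup $T\subset B$, with character lattice $\Lambda$ and Weyl group $W$. The \emph{orbit graph} has the finite vertex set
$$\cV=K\backslash\{g\in G\mid gTg^{-1}\text{ is $\theta$-stable}\}/T,$$
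on which $W$ acts by $w\cdot KgT=Kg\dot w^{-1}T$.

A vertex $v=KgT$ carries the group $T_v=T\cap g^{-1}Kg$ and the lattice $\Lambda_v$ of characters trivial on $T_v$. It also carries the involution $\theta_v$ of $\Lambda$ induced by $\theta_g=\mathrm{Int}(g)^{-1}\theta\,\mathrm{Int}(g)$. A root $\alpha$ is \emph{real} at $v$ if $\theta_v\alpha=-\alpha$, \emph{imaginary} if $\theta_v\alpha=\alpha$, and \emph{complex} otherwise. An imaginary root is \emph{noncompact} if $\theta_g=-1$ on its root space.

Let $L_\alpha$ be the group generated by $T$ and the root subgroups for $\pm\alpha$. We draw an edge $v\xrightarrow{\alpha}v'$, a \emph{Cayley transform}, if $\alpha$ is noncompact at $v=KgT$ and real at $v'=KgcT$, where $c\in L_\alpha$. Since $\ker\alpha$ is central in $L_\alpha$, we then have $\Lambda_v+\Z\alpha=\Lambda_{v'}+\Z\alpha$. These are the usual combinatorial data of a symmetric space \cite{Sp,RS}. For $K=G^\theta$ one has $\Lambda_v=(1-\theta_v)\Lambda$, and the graph is constructed from root data in \cite{AdC}.

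Let $\bL$ be the Lazard ring, graded in degrees $\leq0$, with its universal formal group law $+_F$. Let $S=\bL[[x_1,\dots,x_r]]$ be the graded power series ring, with one variable of degree $1$ for each element of a basis of $\Lambda$. The rule $x_{\chi+\chi'}=x_\chi+_Fx_{\chi'}$ defines $x_\chi\in S$ for every $\chi\in\Lambda$, and $W$ acts by $wx_\chi=x_{w\chi}$. The augmentation $\varepsilon:S\to\Z$ kills $\bL^{<0}$ and the $x_i$. Put $J_v=(x_\chi\mid\chi\in\Lambda_v)\subset S$, and
$$\cA=\{f:W\to S\mid f(w)-f(s_\alpha w)\in x_\alpha S\text{ for all $w$ and all roots }\alpha\}.$$
This is a ring under pointwise operations. It contains $S$ as the constant functions, and $W$ acts on it by $(wf)(u)=w(f(w^{-1}u))$.

\begin{definition}
$R$ is the ring of families $(f_v)\in\prod_{v\in\cV}\cA/J_v\cA$ such that
\begin{align}
f_{wv}&=wf_v&&\text{for all }w\in W,\label{eq:W}\\
f_v&\equiv f_{v'}\ \bmod\ (J_v,x_\alpha)&&\text{for all edges }v\xrightarrow{\alpha}v'.\label{eq:C}
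\end{align}
It is an $S$-algebra, with $a\in S$ acting on each factor by the function $w\mapsto w(a)$.
\end{definition}

Field \cite{Fi1} proved that $CH^*(GL(2n)/SO(2n))=\Z\oplus\Z y$, and pointed out that a general Lie theoretic formula was missing. Theorem 1 supplies one, with no prime inverted and no restriction on the isogeny type. Cobordism is essential to it: with the additive group law, the same congruences give the wrong answer for Field's space (see the appendix).

The case of a group is due to Grothendieck and Kac \cite{Gr,Kac}. Field's theorem led to the Chow ring of $BSO(2n)$ \cite{Fi2}, which was computed in another way in \cite{MV}. Brion \cite{Br2} describes the rational Chow rings of homogeneous spaces and asks about their torsion. Equivariant Chow and cobordism rings of projective symmetric and spherical varieties are described, with rational coefficients, in \cite{BJ,KK,Ju}. The Chow \emph{groups} of a spherical variety have a presentation by orbits and eigenfunctions \cite{FMSS,Br1}, but it does not give the product.

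Among the simply connected classical spaces, these results cover the groups and $SL(n)/SO(n)$. The Hermitian spaces are affine bundles over flag varieties, $SL(2n)/Sp(2n)$ has Chow ring $\Z$, and the quaternionic Grassmannians are treated in \cite{PW}. One family remains, and we make it explicit.

Let $p,q\geq1$ and $n=p+q\geq3$. Let $c_i$ and $h_k$ be the elementary and complete symmetric functions of $z_1,\dots,z_p$. Define $P_k$ by $1+2\sum_{k\geq1}P_kt^k=\prod_i(1+z_it)/(1-z_it)$, and set
$$C_{p,q}=\Z[c_1,\dots,c_p]\big/\big(h_k\ (k>q),\ \ 2P_k\ (k\geq1),\ \ P_k\ (k\geq n/2)\big).$$

Let $OG_j$ be the variety of isotropic $j$-planes in $\C^n$. When $p=2a$, inclusion of subspaces defines correspondences
$$\phi:CH^*OG_{a-1}\to CH^*Gr(p,n)\to C_{p,q},\qquad \psi:CH^*OG_{a-1}\to CH^*OG_a .$$
If $I$ is the tautological bundle on $OG_a$, then $C_{p,q}$ acts on $CH^*OG_a$ through $1+\sum c_i\mapsto c(I)c(I^*)$. Embed $CH^*OG_a$ in the Borel presentation of $H^*(SO(n)/B,\Q)$, with $z_1,\dots,z_a$ now the Chern roots of $I^*$. Put
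$$\delta(u)=\sum_\sigma\sigma\Big(u\big/\prod_{i<j\leq a}(z_i+z_j)\Big),$$
where $\sigma$ changes the signs of an even number of $z_1,\dots,z_a$.

\begin{theorem}
Let $X=SO(n)/(SO(p)\times SO(q))$ and $Y=SO(n)/S(O(p)\times O(q))$.
\begin{enumerate}
\item[(a)] $CH^*Y\cong C_{p,q}$.
\item[(b)] If $p$ and $q$ are odd, then $CH^*X\cong C_{p,q}/(c_1)$.
\item[(c)] If $p=2a$, then $CH^*X$ is the quotient of
$$C_{p,q}/(c_1)\ \oplus\ CH^{*+a(a-1)/2}OG_a$$
by the $C_{p,q}$-submodule generated by the elements $(\phi(u),-\psi(u))$. The product is $(b,u)(b',u')=(bb',\,bu'+b'u+u\,\delta(u'))$.
\end{enumerate}
\end{theorem}

Since $p$ and $q$ may be exchanged, this covers the whole family. For the exceptional spaces Theorem 1 gives a formula and an algorithm, but we have not computed tables.

Several ideas are borrowed. Recovering Chow rings from complex cobordism is Totaro's idea \cite{To}, and gluing over abelian subgroups goes back to Quillen \cite{Qu}. Divided differences were used to recognize equivariant classes by Arabia \cite{Ar}, and were studied in cobordism by Bressler and Evens \cite{BrE}. The proof of Theorem 2(a) follows the method of Pragacz \cite{Pr} and Pandharipande \cite{Pa}. Parts (b) and (c) start from Field's distinction between orbits that split in the double cover and orbits that do not.

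\section{Basic results}

We write $h_A(Z)$ for $MU^{2*}$ of the Borel construction of an $A$-space $Z$, so that $h_T(pt)=S$ and $x_\chi$ is the first Chern class of $\chi$. We use the localization sequence of Chow groups freely, along with the following theorem.

\begin{theorem}[Fulton, MacPherson, Sottile, Sturmfels \cite{FMSS}]
If $B$ acts on a scheme with finitely many orbits, its Chow groups are generated by the orbit closures. The relations are the divisors of $B$-eigenfunctions on these closures.
\end{theorem}

For a closed subgroup $A\subseteq T$ put $S_A=h_A(pt)$. By Landweber \cite{La1,La2}, $MU^*(BA)$ is concentrated in even degrees, $S_A=S/(x_\chi\mid\chi|_A=1)$, and no nonzero element of $S_A$ vanishes on all skeleta of $BA$. We write $S_v=S_{T_v}=S/J_v$.

\begin{lemma}\label{lem:S}
\begin{enumerate}
\item[(a)] $S_A$ is torsion free.
\item[(b)] If $\chi$ has infinite order on $A$, then $x_\chi$ is not a zero divisor in $S_A$. If several such characters are pairwise linearly independent on $A^0$, an element divisible by each $x_\chi$ is divisible by their product.
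\item[(c)] Write $[2](x)=2x+\lambda(x)x^2$. If $\chi$ has order at most $2$ on $A$ and $a\in x_\chi S_A$, then $2a=-\lambda(x_\chi)x_\chi a$. In particular $x_\chi a=0$ implies $a=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For a prime $\ell$, let $\nu_k$ be the coefficient of $x^{\ell^k}$ in $[\ell](x)$, so that $\nu_0=\ell$. Call a graded $\bL$-algebra $D$ exact if, for all $\ell$ and $k$, multiplication by $\nu_k$ is injective on $D_k=D/(\nu_0,\dots,\nu_{k-1})$. The ring $\bL$ is exact, and exact algebras are torsion free.

If $D$ is exact, so is $D[[x]]$. For $m\geq1$, multiplication by $[m](x)$ is injective on every $D_k[[x]]$, because its lowest coefficient is $m$ when $k=0$ and a unit times a power of $\nu_k$ otherwise. Suppose $\nu_ka=[m](x)b$ in $D_k[[x]]$. Reduction to $D_{k+1}[[x]]$ gives $b=\nu_kb'$, and so $a=[m](x)b'$. Thus $D[[x]]/([m](x))$ is exact. The ring $S_A$ is obtained from $\bL$ by these two operations.

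(b) The first claim follows from the Gysin sequence of the circle bundle $B(A\cap\ker\chi)\to BA$, whose total space has no odd cobordism. For the second, induct on the number of characters, using that the other classes remain non-zero-divisors in $S_A/(x_\chi)=S_{A\cap\ker\chi}$.

(c) Write $a=x_\chi b$ and multiply $[2](x_\chi)=0$ by $b$. Then use (a).
\end{proof}

The Bruhat cells show that $h_A(G/B)$ is free over $S_A$, on one Bott--Samelson class for each $w\in W$. Restriction to the fixed points identifies $h_T(G/B)$ with $\cA$ by \cite{HHH}; the coprimality hypothesis there is Lemma \ref{lem:S}(b). Hence $h_{T_v}(G/B)=\cA/J_v\cA$.

For a simple root $\alpha$, let $\partial_\alpha$ be push-forward followed by pull-back along $G/B\to G/P_\alpha$. It commutes with $W$ and with multiplication by constants, so it acts on $R$. Localization on the line $P_\alpha/B$ gives
\begin{equation}\label{eq:P1}
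x_\alpha\,(\partial_\alpha f)(1)=\eta_\alpha f(1)+f(s_\alpha),\qquad \eta_\alpha=x_\alpha/x_{-\alpha}\in S^\times .
\end{equation}

\begin{lemma}\label{lem:dual}
If $f\in h_A(G/B)$ and $(\partial_{\alpha_1}\cdots\partial_{\alpha_k}f)(1)=0$ for all $k\geq0$ and all simple roots $\alpha_i$, then $f=0$.
\end{lemma}

\begin{proof}
These elements are the pairings of $f$ with the Bott--Samelson classes. The Gram determinant of a Bott--Samelson basis has degree $0$. Its augmentation is $\pm1$ by ordinary Poincar\'e duality, so it is a unit.
\end{proof}

We next recall the geometry of the orbits. For $v=KgT$, put $O_v=KgB/B\subset G/B$ and $\dim v=\dim O_v$. The corresponding $B$-orbit in $G/K$ is $O^v=Bg^{-1}K/K$. For $\alpha$ simple, we call $gP_\alpha/B$ the \emph{$\alpha$-line at $v$}.

\begin{lemma}\label{lem:orb}
\begin{enumerate}
\item[(a)] The map $v\mapsto O_v$ is a bijection from $\cV$ to $K\backslash G/B$.
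\item[(b)] $B\cap g^{-1}Kg=T_v\ltimes U_v$ with $U_v$ unipotent. The orbit $O^v$ is a $T$-equivariant vector bundle over $T/T_v$, and $B$-equivariant bundles on $O^v$ are pulled back from $T/T_v$.
\item[(c)] The $T_v$-weights of the normal space to $O_v$ at $gB$ are the $-\beta$, where $\beta$ runs over the positive noncompact roots and over one member of each pair $\{\beta,\theta_v\beta\}$ of positive complex roots.
\item[(d)] The orbits meeting the $\alpha$-line at $v$ are those obtained from $v$ by $s_\alpha$ and by edges labelled $\alpha$, in either direction. Their dimensions differ by at most one. If $\alpha$ is complex and $\theta_v\alpha>0$, the line meets $O_v$ only in $gB$, and the rest of it lies in $O_{s_\alpha v}$.
\item[(e)] Each noncompact root at $v$ labels an edge leaving $v$, and each real root labels an edge entering $v$. Dimension increases strictly along an edge.
\end{enumerate}
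\end{lemma}

\begin{proof}
Every Borel subgroup contains a $\theta$-stable maximal torus, unique up to conjugacy by the $\theta$-fixed part of its unipotent radical \cite{Sp}. That fixed group is connected, so it lies in $K$. This gives (a). Part (d) is the standard analysis of lines \cite{RS}; it passes from $(G^\theta)^0$ to $K$, which only merges orbits of equal dimension.

An element $tu\in B\cap g^{-1}Kg$ lies in $B\cap\theta_gB$ and is fixed by $\theta_g$ up to the center. So $u$ is fixed by $\theta_g$, and both $u$ and $t$ lie in $g^{-1}Kg$. A coexponential basis of $T_v$-eigenvectors gives a $T_v$-stable transversal to $U_v$ in the unipotent radical of $B$, isomorphic to a representation. This proves (b). For (c), decompose $\mathfrak g/(\mathfrak g^{\theta_g}+\mathfrak b)$ according to the $\theta_v$-orbits of roots.

In (e), $\theta_g$ induces a nontrivial involution of the adjoint group $PGL(2)$ of $L_\alpha$. This involution fixes one maximal torus and inverts another, so the edges exist. Given an edge, consider the curve $L_\alpha B/B$. The involution fixes its two $T$-fixed points and moves $cB$. So $cB$ lies in the dense orbit of $\alpha^\vee(\C^*)\subset g^{-1}Kg$, and $O_v\subset\overline{O_{v'}}$. Finally $v\neq v'$, since $\theta_v\neq\theta_{v'}$.
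\end{proof}

A real root has order at most $2$ on $T_v$. Every other root has infinite order on $T_v$, because $T_v\supseteq(T^{\theta_v})^0$. Thus the Euler class
$$e_v=\prod x_{-\beta}\in S_v$$
of the normal space in (c) is not a zero divisor.

Last, we fix equivariant resolutions of the orbit closures, of the usual Bott--Samelson kind (compare \cite{BE}). Their classes will be denoted $\zeta_v\in h_K(G/B)$. If some simple complex root has $\theta_v\alpha<0$, take the fiber product over $G/P_\alpha$ of $G/B$ with the resolution for $s_\alpha v$. By (d) this resolves $\overline{O_v}$, and
\begin{equation}\label{eq:BS}
\zeta_v=\partial_\alpha\zeta_{s_\alpha v}.
\end{equation}

Otherwise, let $\Pi$ be the set of real simple roots. Then $\theta_v$ preserves the set of positive roots outside $\Z\Pi$, so the parabolic $gP_\Pi g^{-1}$ is $\theta$-stable and its $K$-orbit in $G/P_\Pi$ is closed. The preimage of this orbit in $G/B$ is smooth, and $K$ is transitive on its components. By (c) it has the same normal space at $gB$ as $O_v$. It is therefore $\overline{O_v}$, which serves as its own resolution.

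\section{Proof of Theorem 1}

Put $M=h_K(G/B)$, an algebra over $h_G(G/B)=S$. We first embed $M$ in $R$. A descending induction on the dimension of orbits then shows that the embedding is onto. Its inductive step uses a divided difference if the orbit can be raised by a complex root, and Cayley transforms if it cannot. Finally we pass from $M$ to the Chow ring and explain how to compute.

For $v=KgT$, pull-back along $t\mapsto gtg^{-1}$, $y\mapsto gy$ gives a map $M\to h_{T_v}(G/B)$, which is unchanged when $g$ is replaced by $kg$. Translation by an element of a connected group centralizing $A$ acts trivially on $h_A(G/B)$. Applied to $T$, this shows that the map depends only on $v$. Applied to $L_\alpha$ and $A=T_v\cap\ker\alpha$, it gives \eqref{eq:C}. Replacing $g$ by $g\dot w^{-1}$ gives \eqref{eq:W}. So we have a map of $S$-algebras $M\to R$, commuting with the $\partial_\alpha$.

For $f\in R$, call $f[v]=f_v(1)\in S_v$ the \emph{value} of $f$ at $v$. The values of a class in $M$ are its restrictions to the orbits. In particular
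\begin{equation}\label{eq:tri}
\zeta_v[v]=e_v,\qquad \zeta_v[u]=0\quad\text{if $u\neq v$ and }\dim u\geq\dim v .
\end{equation}
By \eqref{eq:W} and \eqref{eq:P1}, every $f\in R$ satisfies
\begin{equation}\label{eq:D}
x_\alpha\,(\partial_\alpha f)[v]=\eta_\alpha f[v]+s_\alpha\big(f[s_\alpha v]\big).
\end{equation}

\begin{lemma}\label{lem:M}
The $\zeta_v$ generate $M$ over $S$, and a class in $M$ is determined by its values.
\end{lemma}

\begin{proof}
Add the orbits one at a time, in order of decreasing dimension. Each $MU^*_K(O_v)=MU^*(BT_v)$ is even, so the Thom--Gysin sequences are short exact. Hence $M$ has a filtration with quotients $S_v\zeta_v$. The value of $a\zeta_v$ at $v$ is $ae_v$, and $e_v$ is not a zero divisor.
\end{proof}

\begin{lemma}\label{lem:line}
If $f\in R$ has value zero at every orbit meeting the $\alpha$-line at $v$, then $(\partial_\alpha f)[v]=0$. Consequently an element of $R$ is determined by its values.
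\end{lemma}

\begin{proof}
By \eqref{eq:D}, $x_\alpha$ kills $(\partial_\alpha f)[v]$. This suffices if $\alpha$ is not real. If $\alpha$ is real, choose an edge $u\xrightarrow{\alpha}v$. The case just treated gives $(\partial_\alpha f)[u]=0$. Condition \eqref{eq:C} for $\partial_\alpha f$ then puts $(\partial_\alpha f)[v]$ in $x_\alpha S_v$, and Lemma \ref{lem:S}(c) applies.

If all values of $f$ vanish, it follows that so do all values of each $\partial_{\alpha_1}\cdots\partial_{\alpha_k}f$. By Lemma \ref{lem:dual}, every $f_v$ is zero.
\end{proof}

\begin{lemma}\label{lem:div}
Suppose $f\in R$ and $f[u]=0$ whenever $\dim u>d$. Then $e_v$ divides $f[v]$ whenever $\dim v=d$.
\end{lemma}

\begin{proof}
We use descending induction on $d$, the statement being empty for large $d$.

Suppose first that some simple complex root $\alpha$ has $\theta_v\alpha>0$. Put $v^+=s_\alpha v$, which has dimension $d+1$. Lemma \ref{lem:orb}(c) gives $e_v=x_{-\alpha}\,s_\alpha(e_{v^+})$, since reflecting the positive system in $\alpha$ removes just the pair $\{\alpha,\theta_v\alpha\}$. By Lemmas \ref{lem:orb}(d) and \ref{lem:line}, the values of $\partial_\alpha f$ vanish in dimensions above $d+1$. By induction, $e_{v^+}$ divides $(\partial_\alpha f)[v^+]$. Since $f[v^+]=0$, formula \eqref{eq:D} at $v^+$ gives
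$$f[v]=x_{-\alpha}\,s_\alpha\big((\partial_\alpha f)[v^+]\big),$$
which is divisible by $e_v$.

Otherwise, let $\Pi$ be the set of imaginary simple roots. Then $\theta_v$ sends every other simple root to a negative root outside $\Z\Pi$. Looking at the coefficients outside $\Pi$, we see that it sends every positive root outside $\Z\Pi$ to a negative root. So there are no pairs of positive complex roots, and $e_v=\prod x_{-\beta}$ over the positive noncompact roots.

Each such $\beta$ labels an edge $v\to v'$, and $f[v']=0$ by Lemma \ref{lem:orb}(e). By \eqref{eq:C}, $x_\beta$ divides $f[v]$. Distinct positive imaginary roots are pairwise linearly independent on $(T^{\theta_v})^0$, so Lemma \ref{lem:S}(b) finishes the proof.
\end{proof}

\begin{proposition}\label{prop:R}
The map $M\to R$ is an isomorphism.
\end{proposition}

\begin{proof}
It is injective by Lemma \ref{lem:M}. Given $f\in R$, let $d$ be the largest dimension in which $f$ has a nonzero value. By Lemma \ref{lem:div}, we can write $f[v]=a_ve_v$ with $a_v\in S$ for each $v$ of dimension $d$. By \eqref{eq:tri}, subtracting $\sum a_v\zeta_v$ lowers $d$. Eventually all values vanish, and the remainder is zero by Lemma \ref{lem:line}.
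\end{proof}

In particular there are homogeneous expansions, with coefficients in $S$,
\begin{equation}\label{eq:exp}
x_\chi\zeta_v=\sum_{\dim u<\dim v}a^u_{\chi,v}\,\zeta_u\quad(\chi\in\Lambda_v),\qquad\quad
\zeta_v\zeta_{v'}=\sum_ub^u_{v,v'}\,\zeta_u .
\end{equation}
The first family is a complete set of $S$-linear relations among the $\zeta_v$. Indeed, in any relation the coefficients of the largest orbits $v$ lie in $J_v$ by \eqref{eq:tri}, so these terms can be eliminated.

\begin{proposition}\label{prop:CH}
The rule $[\overline{O^v}]\mapsto\zeta_v\otimes1$ defines a ring isomorphism $CH^*(G/K)\to M\otimes_S\Z$.
\end{proposition}

\begin{proof}
Write $X=G/K$. Inversion on $G$ identifies the $S$-algebras $M$ and $h_B(X)=h_T(X)$. It turns $\zeta_v$ into the class of a $B$-equivariant projective resolution of $\overline{O^v}$.

The group $M\otimes_S\Z$ has generators $\zeta_v$ and relations $\sum_u\varepsilon(a^u_{\chi,v})\zeta_u$. Here $a^u_{\chi,v}$ has degree $1-\dim v+\dim u\leq0$, so only the terms with $\dim u=\dim v-1$ survive. Mapping \eqref{eq:exp} to $H^*_T(X,\Q)$ gives
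$$\chi\cdot[\overline{O^v}]=\sum_u\varepsilon(a^u_{\chi,v})\,[\overline{O^u}].$$
The weights of the eigenfunctions on $\overline{O^v}$ form the lattice $\Lambda_v$. Up to sign, the left side is the equivariant class of the divisor of the eigenfunction of weight $\chi$. The classes of the orbit closures of a given dimension are linearly independent in $H_T^*(X,\Q)$, because their normal weights have infinite order. So the right side is that divisor as a cycle, up to sign. Our relations are therefore those of Theorem 3, and the map is an additive isomorphism.

To compare products we use algebraic cobordism $\Omega^*$ \cite{LM}. It has a localization sequence, homotopy invariance and a projective bundle formula, and it maps to both $CH^*$ and $MU^{2*}$ as an oriented theory. Let
$$X_N=X\times^T(\C^{N+1}-0)^r,$$
a bundle over $(\bP^N)^r$ with fiber $X$. The resolutions define classes $\zeta_v$ in the $S$-algebra $\Omega^*(X_N)$, compatibly as $N$ varies. By Lemma \ref{lem:orb}(b), the stratum of $X_N$ coming from $O^v$ is a vector bundle over a split torus torsor over $(\bP^N)^r$. Its cobordism is thus a quotient of $\Omega^*((\bP^N)^r)$. By localization, the $\zeta_v$ generate $\Omega^*(X_N)$ over $S$.

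The part of $X_{N+1}$ over $(\bP^{N+1}-pt)^r$ is a vector bundle with zero section $X_N$. Its complement is a union of $r$ smooth subvarieties, of classes $\pm x_i^{N+1}$. By the argument just given, their cobordism is also generated by the restrictions of the $\zeta_v$. Hence the kernel of $\Omega^*(X_{N+1})\to\Omega^*(X_N)$ is generated by the $x_i^{N+1}\zeta_u$. Successive approximation now gives homogeneous $b^u\in S$ with
$$\zeta_v\zeta_{v'}=\sum_u b^u\zeta_u\quad\text{in }\Omega^*(X_N)\text{ for every }N.$$

Restricting to a fiber, we get $[\overline{O^v}][\overline{O^{v'}}]=\sum\varepsilon(b^u)[\overline{O^u}]$ in $CH^*X$. On the other hand, the class $\zeta_v\zeta_{v'}-\sum b^u\zeta_u\in M$ vanishes in every $MU^*(X_N)$. Its value at each $u$ then vanishes on all skeleta of $BT_u$, and so is zero. By Lemma \ref{lem:M} the class is zero, and the two products agree.
\end{proof}

Thus the integers $\varepsilon(a^u_{\chi,v})$, for $\chi$ in a basis of $\Lambda_v$, give the relations of the Chow ring. The integers $\varepsilon(b^u_{v,v'})$ give its multiplication table.

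\begin{proposition}\label{prop:alg}
These integers can be computed in finitely many steps from the root datum and the orbit graph.
\end{proposition}

\begin{proof}
Let $\mathfrak m=(x_1,\dots,x_r)$. In each degree, $S_v$ is the inverse limit of the explicit finitely generated groups $S_v/\mathfrak m^N$. Call an element \emph{computable} if an algorithm gives its image in each of them. A computable element has a computable lift to $S$.

We claim that $a$ is computable if $za$ is, where $z=2$, or $z=x_\chi$ with $\chi$ of infinite order on $T_v$. In the degree of $a$, let $A_N$ be the kernel of
$$z:S_v/\mathfrak m^N\to S_v/\mathfrak m^{N+\deg z}.$$
It is finite: rationally these are truncated polynomial rings over $\bL\otimes\Q$, in which $x_\chi$ has a nonzero linear term. Also $\varprojlim A_N=0$ by Lemma \ref{lem:S}. So $A_{N'}\to A_N$ is zero for some $N'$, which can be found by trial. Division by $z$ at level $N'$ then determines $a$ modulo $\mathfrak m^N$. This proves the claim.

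Next, the values of each $\zeta_v$ are computable. Suppose $\overline{O_v}$ is the preimage of a closed orbit in $G/P_\Pi$, as in Section 2. By Lemma \ref{lem:orb}(d), it consists of the orbits $u$ joined to $v$ by reflections and edges with labels in $\Pi$. At such a $u$, the value $\zeta_v[u]$ is the Euler class of the normal bundle of $\overline{O_v}$. This is the product of the factors $x_{-\beta}$ of $e_u$ with $\beta\notin\Z\Pi$. The other values are zero.

By \eqref{eq:BS}, it remains to compute the values of $\partial_\alpha f$ from those of $f$. If $\alpha$ is not real at $v$, use \eqref{eq:D} and the claim. If it is real, choose an edge $u\xrightarrow{\alpha}v$ and a computable lift $b\in S$ of $(\partial_\alpha f)[u]$. Then $a=(\partial_\alpha f)[v]-b$ lies in $x_\alpha S_v$, and \eqref{eq:D} gives $x_\alpha a$. Lemma \ref{lem:S}(c) gives $2a$, and the claim gives $a$.

Finally, the proof of Proposition \ref{prop:R} produces the expansions \eqref{eq:exp} by finitely many divisions by Euler classes. So their coefficients are computable.
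\end{proof}

Propositions \ref{prop:R}, \ref{prop:CH} and \ref{prop:alg} together give Theorem 1.

\section{Proof of Theorem 2}

For these spaces it is shorter to work with cycles directly. We view $Y$ as the set of nondegenerate subspaces $E$ in $Gr(p,n)$, whose Chow ring is $\Z[c_1,\dots,c_p]/(h_k\mid k>q)$ with $c_i=c_i(E^*)$.

The complement of $Y$ is the image of
$$D=\{(\ell,E)\mid\ell\subseteq E\subseteq\ell^\perp,\ \dim\ell=1\}.$$
A degenerate form over a field has a rational line in its radical, so $CH_*D$ maps onto the Chow groups of the complement. Now $D$ is a Grassmann bundle over the quadric $\iota:OG_1\hookrightarrow\bP^{n-1}$. Hence $CH^*OG_1$ generates $CH^*D$ as a module over $CH^*Gr(p,n)$.

Within the locus of isotropic lines in $\bP(E)$, the variety $D$ is cut out by a regular section of $(\ell\otimes E/\ell)^*$. So $u\in CH^*OG_1$ pushes forward to $\iota_*(u)\prod_{j>1}(z_1+z_j)$ on $\bP(E)$, where $z_1=c_1(\ell^*)$. The image of $\iota_*$ is spanned by the $2z_1^k$ for $k\geq1$ and the $z_1^k$ for $k\geq n/2$. The push-forward of $z_1^k\prod_{j>1}(z_1+z_j)$ to $Gr(p,n)$ is
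$$\sum_iz_i^k\prod_{j\neq i}\frac{z_i+z_j}{z_i-z_j}=P_k .$$
This proves (a).

The double cover $\pi:X\to Y$ parametrizes the elements $\epsilon\in\det E$ of norm $1$. In the next two lemmas and the proposition we also allow $Y=GL(p)/O(p)$, with the tautological form on the trivial bundle $E$, so that $X=GL(p)/SO(p)$. Call a $B$-orbit $O\subset Y$ \emph{split} if $\pi^{-1}(O)$ is disconnected.

\begin{lemma}\label{lem:form}
The quadratic bundle $E|_O$ is pulled back from a torus, over which $O$ is a vector bundle. On the torus it is an orthogonal sum of hyperbolic planes and a form $\langle t_1,\dots,t_m\rangle$ or $\langle1,t_1,\dots,t_m\rangle$, where the $t_i$ are part of a basis of characters. The orbit is split if and only if $m=0$. If $p$ and $q$ are odd, no orbit is split.
\end{lemma}

\begin{proof}
Use Lemma \ref{lem:orb}(b). For $GL(p)/O(p)$, the torus consists of the symmetric monomial matrices of a fixed shape, and the claim is clear.

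In the orthogonal case, the base point $E$ is the fixed space of an orthogonal involution $\tau$ normalizing $T$. It permutes the weight lines of $\C^n$, whose weights are $\pm\chi_i$ and, for odd $n$, also $0$. So $E$ has a basis of $T_v$-eigenvectors, each supported on a set of weights $\{\mu,\tau\mu\}$. This vector pairs only with the one supported on $\{-\mu,-\tau\mu\}$.

We therefore get hyperbolic planes, except from the sets $\{0\}$ and $\{\chi_i,-\chi_i\}$. Over $T/T_v$ these give $\langle1\rangle$ and $\langle t_i\rangle$, where $t_i$ is the character $2\chi_i$. These characters are part of a basis of $\Lambda_v=(1-\tau)\Lambda$. The cover is obtained by adjoining $\sqrt{t_1\cdots t_m}$. If $p$ is odd and $m=0$, the zero weight must occur, so $n$ is odd and $q$ is even.
\end{proof}

Now let $p=2a$. Let $Z$ and $Z'$ be the bundles over $Y$ of isotropic subspaces $I$ and $I'$ of $E$, of dimensions $a$ and $a-1$. Put $\widetilde Z=\{I'\subset I\}$. A maximal isotropic subspace orients $E$, and the two that contain a given $I'$ orient it oppositely. So we have proper maps $\rho:Z\to X$ and $\rho':Z'\to Y$, and $\widetilde Z=Z'\times_YX$. The correspondence $\widetilde Z$ defines $\gamma:CH_*Z'\to CH_*Z$, with
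$$\rho_*\gamma=\pi^*\rho'_* .$$

\begin{lemma}\label{lem:gamma}
Over a nonsplit orbit, $\gamma$ is surjective. Over a split orbit $O$ we have $Z=O\times(OG^+\amalg OG^-)$, and the image of $\gamma$ contains $[O\times\Sigma]$ for every Schubert variety $\Sigma$ of positive dimension.
\end{lemma}

\begin{proof}
In the split case $E$ is hyperbolic, and we may assume $a\geq2$. Write $OG^\pm=SO(2a)/P^\pm$, so that the fiber of $Z'$ is $SO(2a)/(P^+\cap P^-)$. Let $w\neq1$ be the minimal coset representative indexing $\Sigma\subseteq OG^+$. The Schubert variety of $w$ in the fiber of $Z'$ maps birationally onto $\Sigma$. The unique right descent of $w$ belongs to $P^-$, so its image in $OG^-$ has smaller dimension. Thus $\gamma$ takes it to $\Sigma$. The case of $OG^-$ is symmetric.

In the nonsplit case we work over the torus and induct on the number of hyperbolic planes. Suppose there are none. Multiplying the base by a torus, or the form by a unit, does not change the problem. So we may take the base to be the torus of all nondegenerate diagonal forms on $\C^{2a}$.

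By Gram--Schmidt, the product of $Z$ with the unitriangular group is the variety of pairs $(b,I)$, where $b$ is a form with nonzero leading principal minors and $b|_I=0$. This is open in a vector bundle over the set of $I$ not containing the first basis vector. That set is a vector bundle over $Gr(a,2a-1)$. Hence $CH^*Z$ is spanned by the Schur classes
\begin{equation}\label{eq:schur}
\det(z_i^{k_j})_{i,j\leq a}\Big/\prod_{i<j}(z_i-z_j)
\end{equation}
in the Chern roots of $I^*$, with distinct exponents $0\leq k_j\leq2a-2$.

There are only $a-1$ odd numbers in this range, so we may assume that $k_a$ is even. On $\widetilde Z$, let $z_a=c_1((I/I')^*)$, and take the product of $z_a^{k_a}$ with the Schur class of $I'^*$ with exponents $k_1,\dots,k_{a-1}$. This product comes from $Z'$, because $z_a^2=-c_2(I'^\perp/I')$. By the projective bundle formula and Laplace expansion, its push-forward to $Z$ is \eqref{eq:schur} up to sign.

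Now let $E=H\perp E_1$, where $H$ is a hyperbolic plane with an isotropic line $\ell$. Use the subscript $1$ for objects attached to $E_1=\ell^\perp/\ell$. By induction $\gamma_1$ is onto. The loci $\{I\supset\ell\}$ and $\{I'\supset\ell\}$ are copies of $Z_1$ and $Z'_1$, so all classes supported on the first lie in the image of $\gamma$. Its complement $Z^\circ$ is an affine bundle $\kappa:Z^\circ\to Z_1$, where $\kappa(I)$ is the isomorphic image of $I\cap\ell^\perp$ in $E_1$. It remains to obtain $\kappa^*\gamma_1(u)$ on $Z^\circ$, for each $u\in CH^*Z'_1$.

Let $F$ parametrize triples $(J,I'',I')$, where $J\in Z'_1$, $I''$ is a hyperplane in $J\oplus\ell$, and $I''\subset I'\in Z'$. It is smooth and projective over $Z'_1$. Let $u'$ be the push-forward of $c_1(I'^*)u$ from $F$ to $Z'$. If $I'\subset I\in Z^\circ$, then $J\subset\kappa(I)$ and $I''$ is the preimage of $J$ in $I\cap\ell^\perp$. So the part of $F\times_{Z'}\widetilde Z$ over $Z^\circ$ is the $\bP^1$-bundle $\bP(I/I'')$ over $Z^\circ\times_{Z_1}\widetilde Z_1$. As $c_1(I'^*)$ has degree one on its fibers, $\gamma(u')|_{Z^\circ}=\kappa^*\gamma_1(u)$.
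\end{proof}

\begin{proposition}\label{prop:push}
If no orbit is split, then $\pi^*$ induces an isomorphism $CH^*Y/(c_1)\cong CH^*X$. If $p=2a$, the sequence
$$CH_*Z'\xrightarrow{(\rho'_*,\,-\gamma)}CH_*Y/(c_1)\oplus CH_*Z\xrightarrow{\pi^*+\rho_*}CH_*X\to0$$
is exact.
\end{proposition}

\begin{proof}
For a locally closed union of orbits $Y'$, let $\cC(Y')$ be the cokernel of the first map, formed over $Y'$. For the first assertion, take $\cC(Y')=CH_*Y'/c_1CH_*Y'$ instead. In both cases $\cC$ inherits right exact localization sequences. Since $\epsilon$ trivializes $\pi^*\det E$, there is a natural map $\cC(Y')\to CH_*(\pi^{-1}Y')$.

This map is an isomorphism for a single orbit $O$. Indeed, by Lemma \ref{lem:form} the target is free on the components of $\pi^{-1}O$. By Lemma \ref{lem:gamma}, $\cC(O)$ is generated by $[O]$ in the nonsplit case. In the split case it is generated by $[O]$ and the two classes $[O\times pt^\pm]$, and a point in the fiber of $Z'$ identifies $[O]$ with their sum.

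We induct over closed unions $Y'$. Let $O$ be an open orbit of $Y'$, and assume the result for $Y''=Y'-O$. Comparing localization sequences, we need only show that the kernel of
$$\cC(Y'')=CH_*(\pi^{-1}Y'')\to CH_*(\pi^{-1}Y')$$
dies in $\cC(Y')$. By Theorem 3, this kernel is generated by the divisors of units on the components of $\pi^{-1}O$, taken on their closures.

If $O$ is split, $\rho$ has a section over each component. The divisor of a unit is then the image of its divisor on the closure of the section, which is zero in $CH_*(Z|_{Y'})$.

If $O$ is not split, the units on $\pi^{-1}O$ are generated by the units on $O$ and by $s/\epsilon$, where $s$ trivializes $\det E$ on $O$. The divisors of the former already vanish in $CH_*Y'$. The divisor of $s/\epsilon$ is $\pi^*\mathrm{div}(s)$, and $\mathrm{div}(s)$ represents $-c_1\cap[\overline O]$, which is zero in $\cC(Y')$.
\end{proof}

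Lemma \ref{lem:form} and Proposition \ref{prop:push} prove (b).

For (c), note that $Z\to OG_a$ is an affine bundle, since $E/I$ is an arbitrary complement to $I^\perp/I$ in $\C^n/I$. Thus $CH^*Z=CH^*OG_a$, and $c(E)=c(I)c(I^*)$ there. Also $Z'$ is open in a Grassmann bundle over $OG_{a-1}$, so $CH^*OG_{a-1}$ generates $CH^*Z'$ as a $CH^*Y$-module. On these generators $\rho'_*=\phi$ and $\gamma=\psi$, by flat base change.

Finally, $\rho$ has fiber $OG^+$, of dimension $a(a-1)/2$, and relative tangent bundle $\Lambda^2I^*$. The usual symmetrization formula for its Gysin map reads $\rho^*\rho_*=\delta$. The projection formula now gives the stated product, and Theorem 2 follows.

\section{Appendix}

The smallest example of Theorem 1 with torsion is $PGL(2)/PO(2)$. Here $\Lambda=\Z\alpha$, and the graph has a closed orbit $c$ and an open orbit $o$:
$$c\xrightarrow{\ \alpha\ }o,\qquad\Lambda_c=0,\qquad\Lambda_o=2\Z\alpha .$$
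We have $\zeta_o=1$, while $\zeta_c$ has values $x_{-\alpha}$ at $c$ and $0$ at $o$. The expansions \eqref{eq:exp} are $x_{2\alpha}\zeta_o=(x_{2\alpha}/x_{-\alpha})\zeta_c$ and $\zeta_c^2=x_{-\alpha}\zeta_c$. Applying $\varepsilon$ gives the ring $\Z[y]/(2y,y^2)$.

Field's theorem is recovered from Proposition \ref{prop:push}. For $Y=GL(2a)/O(2a)$ we have $CH^*Y=\Z$, and $Z$ is open in a vector bundle over $Gr(a,2a)$. So $CH^*Z$ is spanned by the classes \eqref{eq:schur} with exponents at most $2a-1$. As before, those with an even exponent lie in the image of $\gamma$. The only other one is $z_1\cdots z_a\prod_{i<j}(z_i+z_j)$, whose push-forward $y$ has codimension $a$ and satisfies
$$\rho^*y=2^{a-1}z_1\cdots z_a .$$
This has infinite order, as one sees by pulling back along $Sp(2a)/GL(a)\to GL(2a)/GL(a)\to Z$; the first space is an affine bundle over the Lagrangian Grassmannian. Hence $CH^*(GL(2a)/SO(2a))=\Z\oplus\Z y$.

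The same space shows why cobordism is needed. Form the analogue of $R$ with $H^*_T(G/B,\Z)$ in place of $\cA$, and let $e$ be the Euler class of $SO(2a)$. Where $T_v$ is a maximal torus of $SO(2a)$, with coordinates $\chi_i$, we have $e=\pm\chi_1\cdots\chi_a$ and the noncompact roots restrict to $\pm2\chi_i$. So the family equal to $2e$ at these vertices and to zero elsewhere satisfies \eqref{eq:W} and \eqref{eq:C}. But $y$ maps to $\pm2^{a-1}e$ in rational cohomology, so $2e$ is not algebraic on $GL(2a)/SO(2a)$ once $a\geq3$.

Finally, take $p=3$ in Theorem 2(b), so that $P_k=c_3h_{k-3}$ modulo $c_1$. For $q=3$ we get $\Z[c_2]/(c_2^2)$, which agrees with Field's theorem since the space is $SL(4)/SO(4)$. For $q=5$ we get
$$CH^*\big(SO(8)/(SO(3)\times SO(5))\big)=\Z[c_2,c_3]/(2c_3,\ c_2c_3,\ c_3^2,\ c_2^3).$$

\begin{thebibliography}{99}
\bibitem{AdC} J. Adams, F. du Cloux, Algorithms for representation theory of real reductive groups, J. Inst. Math. Jussieu 8 (2009).
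\bibitem{Ar} A. Arabia, Cohomologie $T$-\'equivariante de la vari\'et\'e de drapeaux d'un groupe de Kac--Moody, Bull. Soc. Math. France 117 (1989).
\bibitem{BE} D. Barbasch, S. Evens, $K$-orbits on Grassmannians and a PRV conjecture for real groups, J. Algebra 167 (1994).
\bibitem{BrE} P. Bressler, S. Evens, Schubert calculus in complex cobordism, Trans. Amer. Math. Soc. 331 (1992).
\bibitem{Br1} M. Brion, Equivariant Chow groups for torus actions, Transform. Groups 2 (1997).
\bibitem{Br2} M. Brion, Equivariant cohomology and equivariant intersection theory, arXiv:math/9802063.
\bibitem{BJ} M. Brion, R. Joshua, Equivariant Chow ring and Chern classes of wonderful symmetric varieties of minimal rank, arXiv:0705.1035.
\bibitem{Fi1} R. E. Field, The Chow ring of the symmetric space $Gl(2n,\C)/SO(2n,\C)$, arXiv:math/0103139.
\bibitem{Fi2} R. E. Field, The Chow ring of the classifying space $BSO(2n,\C)$, arXiv:math/0411424.
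\bibitem{FMSS} W. Fulton, R. MacPherson, F. Sottile, B. Sturmfels, Intersection theory on spherical varieties, J. Algebraic Geom. 4 (1995).
\bibitem{Gr} A. Grothendieck, Torsion homologique et sections rationnelles, S\'eminaire C. Chevalley, 1958.
\bibitem{HHH} M. Harada, A. Henriques, T. Holm, Computation of generalized equivariant cohomologies of Kac--Moody flag varieties, Adv. Math. 197 (2005).
\bibitem{Ju} H. July, Equivariant cobordism of smooth projective spherical varieties, arXiv:2108.13899.
\bibitem{Kac} V. Kac, Torsion in cohomology of compact Lie groups and Chow rings of reductive algebraic groups, Invent. Math. 80 (1985).
\bibitem{KK} V. Kiritchenko, A. Krishna, Equivariant cobordism of flag varieties and of symmetric varieties, arXiv:1104.1089.
\bibitem{La1} P. Landweber, Coherence, flatness and cobordism of classifying spaces, Proc. Adv. Study Inst. on Algebraic Topology, Aarhus, 1970.
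\bibitem{La2} P. Landweber, Elements of infinite filtration in complex cobordism, Math. Scand. 30 (1972).
\bibitem{LM} M. Levine, F. Morel, \emph{Algebraic Cobordism}, Springer, 2007.
\bibitem{MV} L. A. Molina Rojas, A. Vistoli, On the Chow rings of classifying spaces for classical groups, arXiv:math/0505560.
\bibitem{Pa} R. Pandharipande, The Chow ring of the Hilbert scheme of rational normal curves, arXiv:alg-geom/9607025.
\bibitem{PW} I. Panin, C. Walter, Quaternionic Grassmannians and Borel classes in algebraic geometry, arXiv:1011.0649.
\bibitem{Pr} P. Pragacz, Enumerative geometry of degeneracy loci, Ann. Sci. \'Ecole Norm. Sup. 21 (1988).
\bibitem{Qu} D. Quillen, The spectrum of an equivariant cohomology ring I, II, Ann. of Math. 94 (1971).
\bibitem{RS} R. W. Richardson, T. A. Springer, The Bruhat order on symmetric varieties, Geom. Dedicata 35 (1990).
\bibitem{Sp} T. A. Springer, Some results on algebraic groups with involutions, Adv. Stud. Pure Math. 6 (1985).
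\bibitem{To} B. Totaro, The Chow ring of a classifying space, arXiv:math/9802097.
\end{thebibliography}

\end{document}
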